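\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\ir}{\mathrm i}
\newcommand{\er}{\mathrm e}
\newcommand{\dr}{\mathrm d}
\DeclareMathOperator{\sgn}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title{A short proof of the Levitin--Seri asymptotics for an indefinite Sturm--Liouville operator with a shifted Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
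We give a short proof of the theorem of Levitin and Seri which describes how the complex eigenvalues of $\sgn(x)(-\dr^2/\dr x^2-\gamma/(1+|x|))$ approach zero, and relates them to the Dirichlet and Neumann eigenvalues on the half-line. No uniform asymptotics of Kummer functions are used. We also verify that the eigenvalues paired by the asymptotic formula carry the same number.
\end{abstract}

\section{Introduction}

Let $V$ be a bounded real potential which vanishes at infinity and satisfies
\begin{equation}\label{eq:class}
\limsup_{x\to\pm\infty}x^2V(x)<-\frac14 .
\end{equation}
We associate with it two operators in $L^2(\bR)$, both with domain $H^2(\bR)$:
\[
T_V:=-\frac{\dr^2}{\dr x^2}+V(x),\qquad A_V:=\sgn(x)\,T_V .
\]
The first is self-adjoint and has infinitely many negative eigenvalues. The second is self-adjoint only with respect to an indefinite inner product, and may have non-real eigenvalues.

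Karabash and Trunk \cite{kt} showed that non-real eigenvalues of indefinite Sturm--Liouville operators can accumulate at a real point. Numerical experiments of Behrndt, Katatbeh and Trunk \cite{bkt08} suggested that they accumulate at zero for potentials of type \eqref{eq:class}, and the general question was posed in \cite{b13}; see also \cite[Example 3.2]{bstt}. Levitin and Seri \cite{ls} settled the case
\[
V(x)=-\frac{\gamma}{1+|x|},\qquad\gamma>0,
\]
for which we write $T_\gamma$ and $A_\gamma$, and found sharp asymptotics of the eigenvalues. Their proof, the only one we know of, inserts Temme's uniform expansions of Kummer functions into the characteristic determinant, treats the Dirichlet and Neumann problems separately, and then reduces the determinant by a long calculation.

Here we obtain all three spectra from one function $F$. The eigenvalues of $A_\gamma$ solve $F=0$, the moduli of the Dirichlet and Neumann eigenvalues solve $F=-\ir$ and $F=\ir$, and
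\[
F(\mu)=q+c\,\er^{-\ir\pi\gamma/\sqrt\mu}+O(\mu)\qquad\text{as }\mu\to0
\]
with constants $q$ and $c$. The asymptotics follow by taking a logarithm. To find this formula we continue the Jost solution back to the singularity of the Coulomb potential. There its large parameter enters only through the digamma function, and on the remaining bounded interval the energy is a regular perturbation.

This device is the basic idea of quantum defect theory \cite{seaton}; for the role of the digamma function in Coulomb problems see also \cite{dfnr}. The matching of half-line solutions is standard and is used in \cite{kt,ls}. A count of non-real eigenvalues in terms of the negative spectrum of $T_V$, when the latter is finite, appears in \cite{bkt09}.

Section \ref{sec:result} states the theorem. Section \ref{sec:jost} gives the estimate for the Jost solutions, Section \ref{sec:proof} the proof of the theorem, and Section \ref{sec:gen} a remark on non-symmetric potentials. The Appendix shows that $A_\gamma$ has exactly one pair of purely imaginary eigenvalues, a fact needed only to fix the numbering.

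\section{Sharp asymptotics of the complex eigenvalues}\label{sec:result}

Denote by $-\lambda_n^D$, $n\ge1$, and $-\lambda_n^N$, $n\ge0$, the eigenvalues of $T_\gamma$ restricted to $\bR_+$ with the Dirichlet and the Neumann condition at zero. They interlace:
\begin{equation}\label{eq:interlace}
\lambda_0^N>\lambda_1^D>\lambda_1^N>\lambda_2^D>\dots\to0 .
\end{equation}
With the usual notation for Bessel functions, put
\[
q:=\pi\sqrt\gamma\,\bigl(J_0(2\sqrt\gamma)J_1(2\sqrt\gamma)+Y_0(2\sqrt\gamma)Y_1(2\sqrt\gamma)\bigr)
=-\frac{\pi\sqrt\gamma}{2}\,(J_0^2+Y_0^2)'(2\sqrt\gamma).
\]
Nicholson's formula $J_0^2(z)+Y_0^2(z)=8\pi^{-2}\int_0^\infty K_0(2z\sinh t)\,\dr t$ \cite[10.9.30]{nist} and $K_0'<0$ show that $q>0$. All logarithms, powers and arctangents below take their principal values.

\begin{theorem}[{cf.\ \cite[Theorem 6]{ls}}]\label{thm:main}
Let $\gamma>0$.
\begin{itemize}
\item[{\bf (i)}] The eigenvalues $\mu$ of $A_\gamma$ accumulate at zero, and as $\mu\to0$ they satisfy
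\[
|\Im\mu|=\Upsilon\,|\Re\mu|^{3/2}+O\bigl((\Re\mu)^2\bigr),\qquad
\Upsilon:=\frac1{\pi\gamma}\log\frac{1+q^2}{q^2}.
\]
\item[{\bf (ii)}] Let $\mu_1,\mu_2,\dots$ be the eigenvalues in the open first quadrant, listed with multiplicity by decreasing real part. Then, as $n\to\infty$,
\[
\mu_n=\lambda_n^D+\Upsilon^-(\lambda_n^D)^{3/2}+O\bigl((\lambda_n^D)^2\bigr)
=\lambda_n^N+\Upsilon^+(\lambda_n^N)^{3/2}+O\bigl((\lambda_n^N)^2\bigr),
\]
where
\begin{equation}\label{eq:Ups}
\Upsilon^\mp:=\frac4{\pi\gamma}\arctan\frac1{-\ir\mp2q}
=\frac{2\ir}{\pi\gamma}\log\Bigl(1\pm\frac\ir q\Bigr)
=\mp\frac2{\pi\gamma}\arctan\frac1q+\ir\Upsilon .
\end{equation}
Reflections in $\bR$ and $\ir\bR$ give the eigenvalues in the remaining quadrants.
\end{itemize}
\end{theorem}

Three comments are needed to compare this with \cite{ls} (we refer to the arXiv version).

\begin{remark}
\begin{itemize}
\item[(a)] The constants printed there are $-\Upsilon$ and $\overline{\Upsilon^\mp}$. Since $-\Upsilon<0$, they describe the conjugate eigenvalues $\bar\mu_n$ in the fourth quadrant. We have corrected this sign.
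\item[(b)] Since $\Re\Upsilon^-<0<\Re\Upsilon^+$, the two formulae in (ii) are compatible only if $\lambda_n^N<\lambda_n^D$. This is why the Neumann eigenvalues in \eqref{eq:interlace} are numbered from zero.
\item[(c)] The argument in \cite{ls} is local near $\mu=0$, and such an argument determines the numbering only up to a fixed shift. Its counterpart here ends with Section \ref{sec:curves}. Section \ref{sec:count} and the Appendix show that the shift is zero.
\end{itemize}
\end{remark}

\section{The Jost solutions at small energies}\label{sec:jost}

\subsection{Solutions on the half-line}

In the variable $r=1+|x|$, all our equations have the form
\begin{equation}\label{eq:ode}
\phi''+\frac\gamma r\,\phi=k^2\phi ,
\end{equation}
which we consider for all $r>0$. For $k\ne0$, $|\arg k|<\pi$, the \emph{Jost solution} is
\[
\phi_k(r):=-\frac{W_{a,1/2}(2kr)}{\Gamma(a)},\qquad a:=\frac\gamma{2k},
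\]
where $W_{a,1/2}(z)=z\er^{-z/2}U(1-a,2,z)$ is Whittaker's function. It is non-trivial and holomorphic in $k$. We use only the two textbook expansions \cite[\S13.7, 13.2.9]{nist}
\begin{align}
W_{a,1/2}(z)&=\er^{-z/2}z^a\bigl(1+O(1/z)\bigr),&&z\to\infty,\quad|\arg z|\le\pi,\label{eq:Winf}\\
\Gamma(1-a)W_{a,1/2}(z)&=1-\tfrac z2-az\bigl(\log z+\psi(1-a)+C\bigr)+o(z),&&z\to0.\label{eq:W0}
\end{align}
Here $\psi=\Gamma'/\Gamma$ and $C=-\psi(1)-\psi(2)$. The first expansion is uniform for bounded $a$ and may be differentiated. In the second, $a\notin\bN$ is fixed.

For $k=0$, equation \eqref{eq:ode} has the solutions
\[
\cJ(r):=\sqrt{\gamma r}\,J_1(2\sqrt{\gamma r}),\qquad
\cY(r):=\sqrt{\gamma r}\,Y_1(2\sqrt{\gamma r}),\qquad \cH:=\cJ+\ir\cY .
\]
By \cite[\S\S10.5, 10.6, 10.8]{nist} we have $\cJ'=\gamma J_0(2\sqrt{\gamma r})$, $\cY'=\gamma Y_0(2\sqrt{\gamma r})$, $\cJ\cY'-\cJ'\cY=\gamma/\pi$, and
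\begin{equation}\label{eq:JY0}
\cJ(r)=\gamma r+o(r),\qquad -\pi\cY(r)=1-\gamma r\bigl(\log(\gamma r)+C\bigr)+o(r),\qquad r\to0 .
\end{equation}
In particular,
\begin{equation}\label{eq:q}
\cH'(1)\,\overline{\cH(1)}=\frac\gamma\pi\,(q+\ir).
\end{equation}

\subsection{Comparison with zero energy}

Write $[f]:=(f(1),f'(1))$ for the Cauchy data at $r=1$, that is, at $x=0$.

\begin{lemma}\label{lem:jost}
As $k\to0$, uniformly in $|\arg k|\le3\pi/4$,
\[
2[\phi_k]=\er^{-\ir\pi a}[\cH]+\er^{\ir\pi a}[\overline{\cH}]+O\bigl(|k|^2\er^{\pi|\Im a|}\bigr).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $a\notin\bN$. The reflection and Stirling formulae \cite[5.5.4, 5.11.2]{nist} give
\[
\psi(1-a)-\log a+\frac1{2a}=\pi\bigl(\cot\pi a+\varepsilon(a)\bigr),\qquad\varepsilon(a)=O(a^{-2}).
\]
Put $z=\gamma r/a$ in \eqref{eq:W0}, use $\Gamma(a)\Gamma(1-a)=\pi/\sin\pi a$, and compare with \eqref{eq:JY0}. For each fixed $k$ this gives $\phi_k=\phi^0+o(r)$ as $r\to0$, where
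\[
\phi^0:=\bigl(\cos\pi a+\varepsilon(a)\sin\pi a\bigr)\cJ+(\sin\pi a)\,\cY .
\]
It follows that
\begin{equation}\label{eq:volterra}
\phi_k(r)=\phi^0(r)+\frac{\pi k^2}\gamma\int_0^r\bigl(\cY(r)\cJ(s)-\cJ(r)\cY(s)\bigr)\phi_k(s)\,\dr s .
\end{equation}
Indeed, the difference of the two sides solves \eqref{eq:ode} with $k=0$ and is $o(r)$, so it vanishes by \eqref{eq:JY0}. Since $\cJ$ and $\cY$ are bounded on $(0,1]$, for small $k$ we get
\[
\sup_{(0,1]}|\phi_k|\le2\sup_{(0,1]}|\phi^0|=O(\er^{\pi|\Im a|}).
\]
Now \eqref{eq:volterra} and its derivative at $r=1$ give $[\phi_k]=\cos(\pi a)[\cJ]+\sin(\pi a)[\cY]+O(|k|^2\er^{\pi|\Im a|})$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The characteristic function}

Complex conjugation and the reflection $x\mapsto-x$ show that the eigenvalues of $A_\gamma$ are symmetric under $\mu\mapsto\bar\mu$ and $\mu\mapsto-\mu$. None is real: for $k^2\le0$ no non-trivial solution of \eqref{eq:ode} is square integrable at infinity, by \eqref{eq:Winf} and by $\cH(r)\sim\mathrm{const}\cdot r^{1/4}\er^{2\ir\sqrt{\gamma r}}$. So it is enough to work in the quadrant
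\[
Q:=\{\mu\ne0:\ 0\le\arg\mu\le\pi/2\}.
\]
For $\Re\mu\ge0$, $\mu\neq0$, set
\[
k:=\sqrt\mu,\qquad a:=\frac{\gamma}{2\sqrt\mu},\qquad u:=\phi_{-\ir k},\qquad v:=\phi_k,\qquad
F(\mu):=\ir\,\frac{u'v+uv'}{u'v-uv'}\bigg|_{r=1}.
\]

For $\mu\in Q$ we have $\Im(v'\bar v)(1)=-\Im\mu\int_1^\infty|v|^2\le0$. On the other hand $\Im(u'\bar u)(1)>0$: it equals $\Im\mu\int_1^\infty|u|^2$ if $\Im\mu>0$, while for $\mu>0$ the function $\Im(u'\bar u)$ is constant, and positive by \eqref{eq:Winf}. Thus $[u]$ and $[v]$ are not proportional, and $F$ is holomorphic near $Q$. By \eqref{eq:Winf}, $F(\mu)\to-1$ as $\mu\to\infty$ in $Q$.

An eigenfunction of $A_\gamma$ must be a multiple of $u(1+x)$ for $x>0$ and of $v(1-x)$ for $x<0$. These can be joined in a $C^1$ way exactly when $u'v+uv'=0$ at $r=1$. Hence the eigenvalues in $Q$ are the zeros of $F$, the algebraic multiplicity being, as usual, the order of the zero.

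\begin{lemma}\label{lem:F}
Choose $a_0$ with $\er^{2\pi\ir a_0}=-\frac\pi\gamma\cH(1)\cH'(1)$. Then
\[
F(\mu)=q-\er^{-2\pi\ir(a-a_0)}+O(a^{-2})
\]
as $a\to\infty$ in $\Sigma:=\{|\arg a|\le\pi/4,\ \Im a\le1\}$, a region which covers all $\mu\in Q$.
\end{lemma}

\begin{proof}
In $\Sigma$ the quantity $w:=\er^{-2\pi\ir a}$ is bounded and $\er^{-2\pi a}$ is exponentially small. Lemma \ref{lem:jost}, applied to $-\ir k$ and to $k$, gives
\begin{equation}\label{eq:uv}
2\er^{-\pi a}[u]=[\cH]+O(a^{-2}),\qquad 2\er^{-\ir\pi a}[v]=[\overline{\cH}]+w[\cH]+O(a^{-2}).
\end{equation}
With these normalisations, \eqref{eq:q} shows that at $r=1$, up to $O(a^{-2})$,
\[
u'v+uv'=\frac{2\gamma q}\pi+2w\,\cH(1)\cH'(1),\qquad u'v-uv'=\frac{2\gamma\ir}\pi .\qedhere
\]
\end{proof}

\subsection{The eigenvalue curves}\label{sec:curves}

We solve $F=\ir\sigma$ for $\sigma\in\{-1,0,1\}$ in each cell
\[
S_j:=\{a\in\Sigma:\ |\Re(a-a_0)-j|\le1/2\},\qquad j\in\bN\text{ large}.
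\]
The term $-\er^{-2\pi\ir(a-a_0)}$ is positive on the vertical sides of $S_j$, is exponentially small on the lower side, and by \eqref{eq:q} has modulus $\er^{2\pi}\sqrt{1+q^2}$ on the upper side. So $|q-\ir\sigma-\er^{-2\pi\ir(a-a_0)}|\ge q/2$ on $\partial S_j$. By Lemma \ref{lem:F} and Rouch\'e's theorem, $F-\ir\sigma$ has exactly one zero in $S_j$, and it is simple. Taking logarithms, we find that it is
\begin{equation}\label{eq:roots}
a_{j,\sigma}=j+a_0+\frac\ir{2\pi}\log(q-\ir\sigma)+O(j^{-2}).
\end{equation}
Let $z_{j,\sigma}:=\gamma^2/(4a_{j,\sigma}^2)$ be the corresponding value of $\mu$.

By \eqref{eq:uv}, $u(1)$ and $u'(1)$ do not vanish for large $a$. Therefore $F=-\ir$ means $v(1)=0$, and $F=\ir$ means $v'(1)=0$. As $v$ is square integrable, the $z_{j,-1}$ are precisely the small $\lambda^D_n$, and the $z_{j,1}$ are precisely the small $\lambda^N_n$. For $\lambda=z_{j,\mp1}$ we have $1/a_{j,\mp1}=2\sqrt\lambda/\gamma$, so \eqref{eq:roots} gives
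\begin{equation}\label{eq:pair}
z_{j,0}=\lambda\Bigl(1+\frac{2\sqrt\lambda}\gamma\,(a_{j,0}-a_{j,\mp1})\Bigr)^{-2}
=\lambda+\frac{2\ir}{\pi\gamma}\log\Bigl(1\pm\frac\ir q\Bigr)\lambda^{3/2}+O(\lambda^2).
\end{equation}
By \eqref{eq:Ups}, the $z_{j,0}$ lie in the open first quadrant. They are thus eigenvalues of $A_\gamma$, and there are no others in $Q$ near zero. The real and imaginary parts of \eqref{eq:pair} give part (i), and \eqref{eq:pair} itself is the formula of part (ii).

\subsection{The numbering}\label{sec:count}

It remains to match the indices. Let $C_j$ be the arc in $Q$ on which $\Re(a-a_0)=j+1/2$. It joins the two axes, and $\Re F>0$ on it by Lemma \ref{lem:F}. For large $j$ we have $z_{j,-1}>\Re z_{j,0}>z_{j,1}>z_{j+1,-1}$, and $F$ has only finitely many zeros in $Q$ other than the $z_{j,0}$. Hence, for large $j$, the index of $z_{j,0}$ in the list $\mu_1,\mu_2,\dots$ is the number of zeros of $F$ in the open quadrant outside $C_j$. We find this number by the argument principle.

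For $\mu>0$ the Weyl function $\xi=v'(1)/v(1)$ is real and strictly monotone between its poles. With $m=u'(1)/u(1)$ we have $\Re F=2\xi\Im m/|m-\xi|^2$. So $\Re F$ vanishes only at the points \eqref{eq:interlace} and changes sign at each of them. Moreover $F(\lambda_n^N)=\ir$, $F(\lambda_n^D)=-\ir$ and $F(\infty)=-1$. The real endpoint of $C_j$ therefore lies in an interval $(\lambda_{n+1}^D,\lambda_n^N)$, and then
\[
z_{j,-1}=\lambda_n^D,\qquad z_{j,1}=\lambda_n^N .
\]
On $\ir\bR_+$ we have $v=\bar u$, so $F$ is real. By Proposition \ref{prop:imag} it has exactly one zero there, which is simple.

Start from the imaginary endpoint of $C_j$ with $\arg F=0$, follow $C_j$, and continue outwards along $\bR_+$. The argument equals $\pi/2$ at $\lambda_n^N$, gains $\pi$ between consecutive points of \eqref{eq:interlace}, and tends to $(2n+1)\pi$ at infinity. Returning down $\ir\bR_+$, with the zero bypassed through the quadrant, it loses $\pi$. The total is $2\pi n$, so $z_{j,0}=\mu_n$. This proves Theorem \ref{thm:main}.\qed

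\section{A remark on non-symmetric potentials}\label{sec:gen}

The potential equal to $-\gamma_\pm/(1+|x|)$ on $\bR_\pm$, with $\gamma_\pm>0$, is also considered in \cite{ls}. Let $\cH_\pm$ be the corresponding functions $\cH$. By \eqref{eq:q}, the numbers $m_\pm=\cH_\pm'(1)/\cH_\pm(1)$ lie in the open first quadrant. For $\mu\in Q$, \eqref{eq:uv} turns the eigenvalue equation into
\[
(\cH_+\overline{\cH_-})'(1)+\er^{-\ir\pi\gamma_-/\sqrt\mu}\,(\cH_+\cH_-)'(1)=O(\mu).
\]
Solving it as in Section \ref{sec:curves} gives Theorem \ref{thm:main}(i) for $\Re\mu\ge0$ with
\[
\Upsilon=\frac2{\pi\gamma_-}\log\left|\frac{m_++m_-}{m_++\overline{m_-}}\right|.
\]
For $\Re\mu\le0$ one interchanges $\gamma_+$ and $\gamma_-$.

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\section{The purely imaginary eigenvalues}

\begin{proposition}\label{prop:imag}
The function $t\mapsto F(\ir t)$ has exactly one zero on $(0,\infty)$, and this zero is simple.
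\end{proposition}

We use the classical method of integrating the equation along lines in the complex plane, cf.\ \cite{hille}.

\begin{proof}
Let $\mu=\ir t$ and write $m(r)=u'(r)/u(r)=p+\ir\rho$ with $p$ and $\rho$ real. Then $F(\ir t)=p/\rho$ at $r=1$. This tends to $q>0$ as $t\to0$ and to $-1$ as $t\to\infty$, so it suffices to show that $\partial_tp<0$ at every zero. Fix a zero and normalise $u$ so that $u(1)=1$; then $u'(1)=\ir\rho_0$ with $\rho_0>0$. In view of the usual identity $\partial_\mu m(1)=\int_1^\infty u^2$, we have to prove that
\begin{equation}\label{eq:goal}
\Im\int_1^\infty u^2\,\dr r>0 .
\end{equation}

The solution $u$ is holomorphic near $\{\Re r\ge0,\ r\ne0\}$. By \eqref{eq:Winf}, as $r\to\infty$ in the closed first quadrant, $u$ decays exponentially and $m\to-\sqrt t\,\er^{-\ir\pi/4}$. So we may move paths of integration within that quadrant. On a vertical half-line $r=r_0+\ir s$, the equation $u''=-(\gamma/r+\ir t)u$ gives
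\begin{equation}\label{eq:convex}
\tfrac12\partial_s|u|^2=-\rho|u|^2,\qquad \tfrac12\partial_s^2|u|^2=|u'|^2+\gamma\Re(1/r)\,|u|^2 .
\end{equation}
Thus $|u|^2$ is convex in $s$ and strictly decreases to zero. Hence $u\ne0$ and $\rho>0$ in the open right half-plane and on $\ir\bR_+$.

Call a solution of $\dot r=-1/m(r)$ a \emph{descent curve}. Along it $\dot u=-u$ and $\Im r$ increases. Since $u$ and $m$ have no zeros, a descent curve starting in $\{\Re r>0,\ \Im r\ge0\}$ either reaches $\ir\bR_+$, where we stop it, or tends to infinity.

\medskip\noindent\emph{Step 1: $\rho_0^2\le\gamma$.}
The function $-\ir m$ maps the right half-plane into itself and takes $1$ to $\rho_0$. It is not an automorphism, since its limit at $+\infty$ is an interior point. By the Schwarz lemma, $|\arg(-\ir m(\er^{\ir\theta}))|<\theta$ for $0<\theta<\pi/2$. This gives $\Re(\dot r/r)>0$ on that arc of the unit circle. Descent curves starting on $(1,\infty)$ therefore stay in $|r|\ge1$, and by continuity so does the curve $\Lambda$ starting at $1$.

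Put $\Omega=1-1/r$. On $\Lambda$ we have $\Re\Omega\ge0$, and $u^2$ is positive and decreasing. Integrating $(u'^2+(\gamma/r+\ir t)u^2)'=-\gamma u^2/r^2$, we get
\[
\gamma-\rho_0^2=\gamma\Re\int_1^\infty u^2\,\dr\Omega .
\]
We integrate by parts along $\Lambda$ and use $\int_\Lambda\Re\Omega\,\dr(-u^2)\ge0$. If $\Lambda$ tends to infinity, we are done. If it ends at $\ir b$, $b\ge1$, the boundary term has real part $u(\ir b)^2$. The remaining integral, taken up the imaginary axis, has modulus at most $u(\ir b)^2/b$, and we are done again.

\medskip
From now on $r=1+\ir s$, and $p$, $\rho$ are regarded as functions of $s\ge0$. Put $y(s)=u(1+\ir s)=f(s)+\ir g(s)$ with $f$, $g$ real. Then \eqref{eq:goal} reads $\int_0^\infty g^2<\int_0^\infty f^2$.

\medskip\noindent\emph{Step 2: the case $\gamma\ge3/2$.}
Integrating the second identity in \eqref{eq:convex} against $1+s^2$ over $(0,\infty)$ gives
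\[
\rho_0=\int(1+s^2)|y'|^2+(\gamma-1)\int|y|^2 .
\]
For real $c$ and $h\in\{f,g\}$, expand $\int(1+s^2)\bigl(h'+\frac{c+s/2}{1+s^2}h\bigr)^2\ge0$ and use that $(c+s/2)^2<(c^2+\frac14)(1+s^2)$ almost everywhere. This gives the Hardy inequality
\[
\int(1+s^2)h'^2>c\,h(0)^2+\bigl(\tfrac14-c^2\bigr)\int h^2 .
\]
Apply it with $(h,c)=(f,\rho_0)$ and $(g,0)$. By Step 1,
\[
\bigl(\gamma-\tfrac34\bigr)\int g^2<\bigl(\tfrac34+\rho_0^2-\gamma\bigr)\int f^2\le\tfrac34\int f^2,
\]
and \eqref{eq:goal} follows.

\medskip\noindent\emph{Step 3: the case $\gamma<3/2$.}
Set $\beta(s)=s/(1+s^2)$. The Riccati equation for $y'/y=-\rho+\ir p$ is
\begin{equation}\label{eq:riccati}
\rho'=\rho^2-p^2-\frac\gamma{1+s^2},\qquad p'=2p\rho+t-\gamma\beta .
\end{equation}
The function $p|y|^2$ vanishes at $0$ and $\infty$, so its derivative $(t-\gamma\beta)|y|^2$ must have the sign pattern $+,-,+$. Hence, for some $s_0$, we have $p>0$ on $(0,s_0)$ and $p<0$ on $(s_0,\infty)$. The phase $\int_0^sp$ of $y$ rises to $\delta:=\int_0^{s_0}p$ and then decreases to $-\infty$, passing through zero at some $s_1>s_0$.

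It is enough to show that $\delta<\pi/4$. Indeed, we then integrate from $1$ straight up to $1+\ir s_1$, and from there along the descent curve. This curve stays in $\Re r\ge1$, because $\Re\dot r=-p/|m|^2>0$ on the line above $1+\ir s_0$, and so it tends to infinity. On both parts $\Im(u^2\,\dr r)>0$, which gives \eqref{eq:goal}.

We first bound $\rho$. If $\eta'\ge\eta^2-\gamma/(1+s^2)$, then by \eqref{eq:riccati} the product $(\rho-\eta)\exp(-\int_0^s(\rho+\eta))$ is non-increasing. Define $\nu\in(0,1)$ by $\nu(\nu+1)=\gamma$, and let $L=\sqrt{3/2}$. One admissible choice is $\eta=\nu/(1+s)$, for which the product tends to zero. Another is $\eta=\sqrt\gamma/(1-s^2/L^2)$ on $[0,L)$, for which the product is initially non-positive by Step 1. (Admissibility here means $\sqrt\gamma\,\beta(s)(7-\frac43s^2)\le4$; use $\beta\le\frac6{13}$ for $s\le\frac23$ and $\beta\le\frac12$ otherwise.) These choices give, respectively,
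\begin{equation}\label{eq:rho}
\rho\ge\frac\nu{1+s}\quad(s\ge0),\qquad
\rho+\beta\le\frac{L+s}{1-s^2/L^2}=\frac3{2(L-s)}\quad(0\le s<L).
\end{equation}

By the first bound, $\tau(s):=1+s-(1+s)^{-2}\ge0$ satisfies $\tau'+2\rho\tau\ge1+2\nu=\sqrt{1+4\gamma}$. Integrating $(p\tau)'$ over $(0,s_0)$ with the help of \eqref{eq:riccati}, we obtain
\begin{equation}\label{eq:delta}
\delta\le\frac\gamma{\sqrt{1+4\gamma}}\,I\le0.57\,I,\qquad I:=\int_0^{s_0}\Bigl(\beta-\frac t\gamma\Bigr)\tau\,\dr s .
\end{equation}

Suppose that $t/\gamma\ge2/9$. Then $I\le\max\Psi$, where
\[
\Psi(s):=\int_0^s\bigl(\beta-\tfrac29\bigr)\tau
=\frac12\log(1+s^2)+\frac{7s-s^2}9-\frac32\arctan s+\frac{13s}{18(1+s)} .
\]
The maximum is attained at the larger root $(9+\sqrt{65})/4$ of $\beta=2/9$, and equals $1.347\ldots$

Suppose that $t/\gamma<2/9$. By the second bound in \eqref{eq:rho}, $G:=|y|^2(1+s^2)^{-1}(L-s)^{-3}$ is non-decreasing on $[0,L)$. On this interval $\beta-2/9$ changes sign once, from $-$ to $+$, say at $s_*$. Since $L>11/9$,
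\begin{align*}
-\frac{p(L)|y(L)|^2}\gamma\ge\int_0^L\bigl(\beta-\tfrac29\bigr)|y|^2\,\dr s
&\ge G(s_*)\int_0^L\bigl(s-\tfrac29(1+s^2)\bigr)(L-s)^3\,\dr s\\
&=G(s_*)\frac{L^4}{20}\Bigl(L-\frac{11}9\Bigr)>0 .
\end{align*}
Hence $s_0<L$, and $I\le\frac12\int_0^L(1+s)\,\dr s<1$.

In both cases \eqref{eq:delta} gives $\delta<0.57\cdot1.35<\pi/4$.
\end{proof}

\end{document}
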